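\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\is}{\mathrm{Is}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SX}{\mathcal{G}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\hp}{\widehat\pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{L_H^{\mathrm{rad}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}

\title[Tsuji's criterion for Hadamard spaces]{Tsuji's recurrence criterion for quotients of Hadamard spaces with a rank one isometry}
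\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37D40, 20F67; Secondary: 37A40, 60J10.}
\keywords{Rank one space, Hopf-Tsuji-Sullivan dichotomy, Poincar\'e series, Green function, renewal structure.}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a divergent discrete rank one group of isometries of a proper Hadamard space. We prove that the Poincar\'e series of every subgroup $H<\Gamma$ is comparable, uniformly in $H$, to the Green function of an explicit symmetric random walk on the cosets of $H$. It follows that the geodesic flow on an arbitrary cover of a compact rank one space is conservative for the lifted Bowen-Margulis measure if and only if the cover is recurrent. It also follows that the quotient of a discrete rank one group by a divergent normal subgroup is locally virtually abelian of rank at most two.
\end{abstract}

\maketitle

\section{Introduction}

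Let $(X,d)$ be a proper Hadamard space with a base point $o$. Let $\Gamma<\is(X)$ be a discrete {\sl rank one group}, that is, a discrete group containing two rank one isometries without a common fixed point at infinity. We write $|\gamma|=d(o,\gamma o)$, and
\[ P_H(s)=\sum_{h\in H}\e^{-s|h|} \]
for the Poincar\'e series of a subgroup $H<\Gamma$. Its critical exponent is $\delta_H$, and $H$ is {\sl divergent} if $P_H(\delta_H)=\infty$. We always assume that $\delta:=\delta_\Gamma$ is finite.

For a hyperbolic manifold with its Liouville measure, the Hopf-Tsuji-Sullivan theorem (\cite{Tsuji}, \cite{Sullivan}) identifies four properties: divergence of the Poincar\'e series at the dimension of the sphere at infinity, full measure of the radial limit set, ergodicity of the geodesic flow, and the absence of a Green function. The equivalence of the first three, for measures built from a conformal density, was extended to CAT$(-1)$-spaces by T.~Roblin \cite{Roblin}, to rank one manifolds by G.~Link and J.-C.~Picaud \cite{LP}, to rank one Hadamard spaces by G.~Link \cite{Link}, and to actions with a contracting element by R.~Coulon \cite{Coulon2}.

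The fourth property, which we call Tsuji's criterion, is missing from these extensions. Yet it is the one that allows us to decide which side of the dichotomy a given space is on. It is invariant under quasi-isometries in bounded geometry \cite{Kanai}. Together with Varopoulos' theorem \cite{Varopoulos} it shows that a regular cover of a closed hyperbolic manifold has ergodic geodesic flow precisely when its deck group is virtually $\ZZ^d$ with $d\le2$. In variable curvature, however, conformal densities are no longer tied to the Laplacian.

Several substitutes are known. M.~Rees (\cite{Rees1}, \cite{Rees2}) and Y.~Guivarc'h \cite{Guivarch} treated abelian covers in uniformly hyperbolic situations by symbolic dynamics. V.~Kaimanovich \cite{Kaimanovich} proved a recurrence criterion in hyperbolic spaces for invariant measures built from harmonic measure. J.~Jaerisch \cite{Jaerisch} showed that recurrence of a group extension of a Markov shift forces the group to be amenable. In the presence of flats one has neither the Markov partitions nor the exponential contraction on which the symbolic methods rest.

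The purpose of this paper is to prove Tsuji's criterion for all rank one Hadamard spaces. For a closed ball $D\subseteq X$ we call $\gamma\in\Gamma$ an {\sl excursion} if some geodesic segment from $D$ to $\gamma D$, possibly a single point, has interior disjoint from $\Gamma D$. Sets of this kind appear in \cite{ST} and \cite{Yang}. The set $\EE_D$ of excursions is symmetric.

\begin{mainA}
Let $\Gamma<\is(X)$ be a divergent discrete rank one group, and let $D$ be a closed ball containing a certain compact set which depends only on $\Gamma$. Then $\EE_D$ generates $\Gamma$ and $\sum_{\gamma\in\EE_D}\e^{-\delta|\gamma|}$ is finite. Let $\nu$ be the probability measure on $\EE_D$ proportional to $\e^{-\delta|\gamma|}$. There is $C\ge1$ such that for every subgroup $H<\Gamma$ and all $s\in[\delta,\delta+1]$
\[ \frac1C\,P_H(s)\ \le\ \sum_{n=0}^\infty\Bigl(1-\frac1{P_\Gamma(s)}\Bigr)^n\nu^{*n}(H)\ \le\ C\,P_H(s). \]
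In particular, $P_H(\delta)=\infty$ if and only if the $\nu$-random walk on $H\backslash\Gamma$ is recurrent.
\end{mainA}

Here $X$ need not be geodesically complete, $\Gamma$ need not be finitely generated, and its Bowen-Margulis measure may be infinite.

For cocompact $\Gamma$ the measure $\nu$ has finite support, and the criterion becomes independent of the metric. Let $\mu$ be the Patterson-Sullivan density of $\Gamma$, normalized by $\mu_o(\partial X)=1$. Let $[\SX]$ be the space of parallel classes of parametrized geodesic lines. We denote by $\overline m_H$ the weak Bowen-Margulis measure on $H\backslash[\SX]$ that R.~Ricks' construction associates with $\mu$ (\cite{Ricks}, \cite[Sections~5 and~8]{Link}). It is the lift of $\overline m_\Gamma$.

\begin{mainB}
Let $\Gamma<\is(X)$ be a cocompact discrete rank one group with a finite symmetric generating set $S$. For every subgroup $H<\Gamma$ the following are equivalent:
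\begin{enumerate}
\item[(i)] $P_H(\delta)=\infty$.
\item[(ii)] The radial limit set $\rad$ has full $\mu_o$-measure.
\item[(iii)] The geodesic flow on $H\backslash[\SX]$ is conservative for $\overline m_H$.
\item[(iv)] The simple random walk on the Schreier graph of $H\backslash\Gamma$ is recurrent.
\end{enumerate}
If they hold and $X$ is geodesically complete, then the flow is ergodic. If they fail, then it is dissipative and non-ergodic. In either case, with $\nu_S$ the uniform measure on $S$,
\[ \frac1C\sum_{0\le n\le R}\nu_S^{*n}(H)\ \le\sum_{h\in H,\ |h|\le R}\e^{-\delta|h|}\ \le\ C\sum_{0\le n\le R}\nu_S^{*n}(H) \]
for all $R\ge1$, where $C$ depends neither on $H$ nor on $R$.
\end{mainB}

For manifolds, (iv) is equivalent to recurrence of Brownian motion \cite{Kanai}. So on any connected cover of a closed rank one manifold of dimension at least two, the lift of Knieper's measure of maximal entropy \cite{Knieper} is ergodic if and only if the cover has no Green function. For regular covers we obtain the analogue of the theorems of Rees and Varopoulos, and one implication needs no compactness at all.

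\begin{mainC}
Let $\Gamma<\is(X)$ be a discrete rank one group and $N$ a normal subgroup. If $N$ is divergent, then every finitely generated subgroup of $\Gamma/N$ is virtually $\ZZ^d$ with $d\le2$. If $\Gamma$ is cocompact, then $N$ is divergent if and only if $\Gamma/N$ is finite, virtually $\ZZ$ or virtually $\ZZ^2$.
\end{mainC}

Cocompactness is needed in the last statement, since the homology cover of the thrice punctured sphere is transient \cite{LM}. The rank one hypothesis is needed as well; see the end of Section~\ref{conclusion}.

The main idea is to replace exponential contraction by Reshetnyak's quadrilateral inequality. It implies that two pieces of a geodesic which are a distance $T$ apart interact with strength $O(1/T)$, even along a flat strip. This is summable over dyadic scales, and that is enough to give weights comparable to $\e^{-\delta|\gamma|}$ an {\sl exact} renewal structure.

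We use several ideas from elsewhere. The coding rests on the modified projections of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}. Turning long range interactions into a percolation of intervals is a standard device of statistical mechanics; compare \cite{Berbee} and \cite{AOV}. The passage from a non-backtracking to a symmetric walk is modelled on the formulae of Grigorchuk \cite{Grigorchuk} and Ihara-Bass \cite{Bass}. Proposition~\ref{resolvent}~(b) is a Markov type inequality in the spirit of \cite{Ball}. We also mention that Connell and Muchnik \cite{CM} realized Patterson-Sullivan measures in negative curvature as stationary measures, for walks which need not be symmetric.

The plan is as follows. Section~\ref{prelim} collects the geometric facts we need. In Section~\ref{words} we code elements of $\Gamma$ by words, and in Section~\ref{renewalsec} we construct the renewal structure. Section~\ref{reverse} compares the twisted Poincar\'e series with the resolvent of a symmetric random walk, and Section~\ref{excursions} compares that walk with $\nu$. The three theorems are deduced in Section~\ref{conclusion}.

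We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. For self-adjoint operators this refers to the order of quadratic forms. Constants may depend on $X$, $\Gamma$, $D$, $S$ and on choices fixed in the text. They never depend on a word, a subgroup, a representation or the parameter $\eps$.

\section{Preliminaries on Hadamard spaces and rank one isometries}\label{prelim}

General references are \cite{Ballmann} and \cite{BH}. Any four points of a Hadamard space satisfy Reshetnyak's inequality (see \cite[Section~2]{Sturm})
\[ \bigl|d(z,z')^2+d(y,y')^2-d(z,y')^2-d(y,z')^2\bigr|\le2\,d(y,z)\,d(y',z'). \]

\begin{lemma}\label{four}
If $d(y,y')=T>0$, $d(y,z)\le B$ and $d(y',z')\le B$, then
\[ |d(z,z')+T-d(z,y')-d(y,z')|\le3B^2/T. \]
\end{lemma}
\begin{proof}
Write the three distances as $T+e_1$, $T+e_2$, $T+e_3$, where $|e_1|\le2B$ and $|e_2|,|e_3|\le B$. Reshetnyak's inequality reads $|2T(e_1-e_2-e_3)+e_1^2-e_2^2-e_3^2|\le2B^2$, and we have $|e_1^2-e_2^2-e_3^2|\le4B^2$.
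\end{proof}

Fix a rank one element $f\in\Gamma$. The union of the lines joining its fixed points $f^\pm$ is the product of $\RR$ with a bounded convex set. Let $A$ be the line over the circumcenter of that set, oriented towards $f^+$. It is an axis of $f$, and it is preserved by the whole stabilizer of $\{f^-,f^+\}$ in $\Gamma$. This stabilizer acts on $A$ as a discrete group, with a finite kernel $F$.

A change of base point alters all series $P_H(s)$, $s\in[\delta,\delta+1]$, by a uniformly bounded factor. So we may take $o\in A$, and we choose it so that every element of $\Gamma$ which preserves $A$ and fixes $o$ belongs to $F$.

Put $\YY=\{\gamma A\colon\gamma\in\Gamma\}$. Only finitely many of these lines meet a given bounded set. For $Y\in\YY$ let $\pi_Y$ be the nearest point projection to $Y$, which is $1$-Lipschitz, and set $d_Y(x,y)=d(\pi_Yx,\pi_Yy)$.

\begin{lemma}\label{contract}
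There is $B>0$ such that for all $Y\in\YY$ and $x,y\in X$:
\begin{enumerate}
\item[(a)] If $d_Y(x,y)\ge B$, then every point of $[\pi_Yx,\pi_Yy]$ is within $B$ of $[x,y]$.
\item[(b)] $\diam\pi_Y(Z)\le B$ for all $Z\in\YY\setminus\{Y\}$.
\item[(c)] If $x',y'$ are within $r$ of $[x,y]$, then $d_Y(x',y')\le d_Y(x,y)+2r+4B$.
\end{enumerate}
\end{lemma}
\begin{proof}
A rank one axis is contracting \cite[Theorem~5.4]{BF}. Hence a segment with large projection passes uniformly close to the projections of its end points (see \cite[Section~2]{Coulon1}). Convexity gives (a), which remains true if $B$ is increased.

If $\pi_Y(Z)$ contains a segment of length $L\ge B$, then by (a) this segment is within $B$ of $Z$. Let $f_Y,f_Z$ be conjugates of $f^{\pm1}$ which translate $Y$ and $Z$ in the direction of the segment. The elements $f_Z^{-j}f_Y^j$, $0\le j\le L/|f|$, move its initial point by at most $4B$. By discreteness two of them coincide once $L$ exceeds a uniform bound. Then $Y$ and $Z$ have the same end points, so $Y=Z$. Increasing $B$ gives (b).

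For (c) we may assume $r=0$ and $d_Y(x',y')\ge B$. By (a) there are points $z,z'\in[x,y]$, in this order, which are within $B$ of $Y$ and satisfy $d(z,z')\ge d_Y(x',y')-2B$. The claim follows from
\[ d(x,Y)+d(z,z')+d(y,Y)-2B\le d(x,y)\le d(x,Y)+d_Y(x,y)+d(y,Y).\qedhere \]
\end{proof}

\begin{proposition}[Bestvina-Bromberg-Fujiwara-Sisto]\label{bbfs}
There are a constant $\theta\ge B$ and a $\Gamma$-equivariant choice of points $\hp_Y(Z)\in Y$, for distinct $Y,Z\in\YY$, such that:
\begin{enumerate}
\item[(a)] $d(\hp_Y(Z),\pi_Yz)\le\theta$ for all $z\in Z$.
\item[(b)] If $W\notin\{Y,Z\}$ and $d(\hp_W(Y),\hp_W(Z))>\theta$, then $\hp_Y(W)=\hp_Y(Z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $d^\pi_W(Y,Z)=\diam(\pi_W(Y)\cup\pi_W(Z))$. Fix $z\in Z$ and let $y=\pi_Yz$. If $d_W^\pi(Y,Z)>3B$, then $W$ comes within $B$ of $[y,z]$ by Lemma~\ref{contract}. So there are only finitely many such $W$. Since $\pi_Y$ maps $[y,z]$ to $y$, each of them satisfies $d^\pi_Y(W,Z)\le3B$. Together with Lemma~\ref{contract}~(b), these are the projection axioms of \cite[Section~4]{BBFS} with constant $3B$.

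Theorem~4.1 and Lemma~4.13 of \cite{BBFS} now provide equivariant non-empty sets $\pi'_Y(Z)\subseteq Y$ within $3B$ of $\pi_Y(Z)$, such that $\diam(\pi'_W(Y)\cup\pi'_W(Z))>33B$ implies $\pi'_Y(W)=\pi'_Y(Z)$. Let $\hp_Y(Z)$ be the midpoint of the closed convex hull of $\pi'_Y(Z)$, and put $\theta=33B$.
\end{proof}

\section{Markers and words}\label{words}

A {\sl marker} is a pointed line $\gamma\mm_0$, where $\mm_0=(A,o)$ and $\gamma\in\Gamma$. The stabilizer of $\mm_0$ is $F$, so each marker inherits an orientation from $A$. For a marker $\mn=(Z,z)$ and $Y\in\YY$ we put $\mn_Y=z$ if $Z=Y$, and $\mn_Y=\hp_Y(Z)$ otherwise.

Let $\mm=(Y,y)$ and $\mn=(Z,z)$ be markers. We set $s(\mm,\mn)=0$ if $\mm=\mn$, or if $Z\ne Y$ and $d(y,\mn_Y)<2\theta$. In all other cases $s(\mm,\mn)\in\{\pm1\}$ is the side of $y$ on which $\mn_Y$ lies, with respect to the orientation of $\mm$. The function $s$ is $\Gamma$-invariant. The markers {\sl separating} $\mm$ from $\mn$ form the set
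\[ I(\mm,\mn)=\{\ml\colon s(\ml,\mm)\,s(\ml,\mn)=-1\}. \]

\begin{lemma}\label{order}
Let $\mm=(Y,y)$, $\mn=(Z,z)$ and $\ml=(W,x)\in I(\mm,\mn)$. Then
\begin{enumerate}
\item[(a)] $d(x,[y,z])\le B$,
\item[(b)] $s(\mm,\ml)=s(\mm,\mn)$,
\item[(c)] $I(\mm,\mn)=I(\mm,\ml)\sqcup\{\ml\}\sqcup I(\ml,\mn)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $Y=W=Z$, then $x\in[y,z]$. Otherwise $x$ lies between $\pi_Wy$ and $\pi_Wz$, at distance at least $\theta$ from one of them, and Lemma~\ref{contract}~(a) applies.

(b) If $W=Y$, then $y,x,\mn_Y$ are distinct and lie on $Y$ in this order, which gives the claim. If $Y\ne W=Z$, then $\ml_Y=\mn_Y$. If $W\notin\{Y,Z\}$, then $d(\hp_W(Y),\hp_W(Z))\ge4\theta$. So $Y\ne Z$, and $\ml_Y=\mn_Y$ by Proposition~\ref{bbfs}.

(c) Let $\mk\in I(\mm,\ml)$. By (b) we have $s(\ml,\mk)=s(\ml,\mm)$, hence $\ml\in I(\mk,\mn)$. Using (b) again we get $s(\mk,\mn)=s(\mk,\ml)=-s(\mk,\mm)$, so $\mk\in I(\mm,\mn)$. The same argument applies to $I(\ml,\mn)$. The union is disjoint because $s(\ml,\cdot)$ takes three different values on its three parts.

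Conversely, let $\mk\in I(\mm,\mn)\setminus\{\ml\}$ be a marker with line $V$. It suffices to prove $s(\mk,\ml)\ne0$. It also suffices to prove $s(\ml,\mk)\ne0$: then $\ml$ separates $\mk$ from $\mm$ or from $\mn$, and (b) gives $s(\mk,\ml)\ne0$. If $V=W$ both numbers are non-zero, so let $V\ne W$. If $W\in\{Y,Z\}$, then $s(\mk,\ml)$ equals $s(\mk,\mm)$ or $s(\mk,\mn)$. The case $V\in\{Y,Z\}$ is symmetric. In the remaining case $\hp_W(V)$ is at distance at least $2\theta$ from one of $\hp_W(Y)$ and $\hp_W(Z)$, say from the first. Then $\hp_V(W)=\hp_V(Y)$, so $s(\mk,\ml)=s(\mk,\mm)\ne0$.
\end{proof}

By (a) and discreteness, $\#I(\mm,\mn)\lesssim1+d(y,z)$.

For $\gamma\in\Gamma$ put $\sigma(\gamma)=s(\mm_0,\gamma\mm_0)$ and $\tau(\gamma)=s(\gamma\mm_0,\mm_0)=\sigma(\gamma^{-1})$. We call $\gamma$ {\sl admissible}, of {\sl type} $(\sigma(\gamma),\tau(\gamma))$, if both numbers are non-zero. A {\sl letter} is an admissible element $a$ with $I(\mm_0,a\mm_0)=\emptyset$. A {\sl word} is a sequence $w=(a_1,\dots,a_n)$ of $n=n(w)\ge1$ letters such that
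\[ \sigma(a_{i+1})=-\tau(a_i)\qquad(1\le i<n). \]
We write $\bar w=a_1\cdots a_n$, $|w|=|\bar w|$, $\sigma(w)=\sigma(a_1)$ and $\tau(w)=\tau(a_n)$. The inverse of $w$ is the word $w^{-1}=(a_n^{-1},\dots,a_1^{-1})$. A concatenation $uv$ is a word exactly when $\sigma(v)=-\tau(u)$.

\begin{proposition}\label{coding}
Let $w=(a_1,\dots,a_n)$ be a word and $\mm_i=a_1\cdots a_i\mm_0$. Then $\bar w$ is admissible of type $(\sigma(w),\tau(w))$, and $I(\mm_0,\mm_n)$ consists of the $n-1$ distinct markers $\mm_1,\dots,\mm_{n-1}$. Every admissible $\gamma$ is represented by exactly $(\#F)^{n-1}$ words, where $n=1+\#I(\mm_0,\gamma\mm_0)$.
\end{proposition}
\begin{proof}
Both statements are clear for $n=1$, and we argue by induction. For a word with $n\ge2$ letters we have $s(\mm_1,\mm_n)=\sigma(a_2)=-s(\mm_1,\mm_0)$, so $\mm_1\in I(\mm_0,\mm_n)$. Lemma~\ref{order} gives $\sigma(\bar w)=\sigma(a_1)$ and $I(\mm_0,\mm_n)=\{\mm_1\}\sqcup I(\mm_1,\mm_n)$. The claim about $\tau$ follows by inversion.

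Now let $\gamma$ be admissible with $I=I(\mm_0,\gamma\mm_0)\ne\emptyset$. Choose $\ml\in I$ with $\#I(\mm_0,\ml)$ minimal. Then $I(\mm_0,\ml)=\emptyset$ by Lemma~\ref{order}~(c). Any other $\mk\in I$ belongs to $I(\ml,\gamma\mm_0)$, so $s(\ml,\mk)=s(\ml,\gamma\mm_0)$ and hence $\ml\in I(\mm_0,\mk)$. Therefore the first letter $a$ of a word representing $\gamma$ must satisfy $a\mm_0=\ml$. There are $\#F$ such elements $a$. By Lemma~\ref{order} each of them is a letter, and $a^{-1}\gamma$ is admissible, satisfies $\sigma(a^{-1}\gamma)=-\tau(a)$, and has one separating marker less than $\gamma$.
\end{proof}

Put $\lambda(w)=\sum_i(1+|a_i|)$. This is additive under concatenation. Lemma~\ref{order}~(a) and Proposition~\ref{coding} give, for some $C_1\ge1$,
\begin{equation}\label{aligned}
0\le|u|+|v|-|uv|\le2B,\qquad \max\{|w|,n(w)\}\le\lambda(w)\le C_1(1+|w|).
\end{equation}

Admissible elements are plentiful. Fix a positive power $g$ of $f$ with $|g|\ge4\theta$.

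\begin{lemma}\label{extend}
\begin{enumerate}
\item[(a)] For every $\gamma\in\Gamma$ there are $i,j\in\{0,1\}$ such that $\gamma'=g^{-i}\gamma g^j$ is admissible.
\item[(b)] The positive powers of $f$ are admissible of type $(+,-)$. There are admissible elements $h_{\sigma\tau}$ of all four types $(\sigma,\tau)$ such that $h_{+-}=h_{++}f^{2k_0}$ for some $k_0\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\gamma A\ne A$, choose $i$ and $j$ with $d(g^io,\hp_A(\gamma A))\ge2\theta$ and $d(\gamma g^jo,\hp_{\gamma A}(A))\ge2\theta$. If $\gamma A=A$, choose them with $g^i\mm_0\ne\gamma g^j\mm_0$.

(b) The first claim is immediate. Take $\gamma_0\in\Gamma$ with $\gamma_0A\ne A$ and put $h_{\sigma\tau}=f^{\sigma k_0}\gamma_0f^{-\tau k_0}$. Then $\hp_A(h_{\sigma\tau}A)=f^{\sigma k_0}\hp_A(\gamma_0A)$ and $\hp_A(h_{\sigma\tau}^{-1}A)=f^{\tau k_0}\hp_A(\gamma_0^{-1}A)$, so any large $k_0$ works.
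\end{proof}

In particular the letters generate $\Gamma$. We fix a choice of $\gamma\mapsto\gamma'$. This map is at most four-to-one and changes $|\gamma|$ by at most $2|g|$.

The next lemma is our substitute for exponential contraction.

\begin{lemma}\label{memory}
If $uwv$ is a word, then $\bigl|\,|uwv|+|w|-|uw|-|wv|\,\bigr|\lesssim1/n(w)$.
\end{lemma}
\begin{proof}
Put $x=o$, $y=\bar uo$, $y'=\bar u\bar wo$, $x'=\bar u\bar w\bar vo$ and $T=d(y,y')$. We have to estimate
\[ \Xi=d(x,x')+T-d(x,y')-d(y,x'). \]
By (\ref{aligned}) we have $|\Xi|\le2B$ and $n(w)\lesssim1+T$. So it suffices to prove $|\Xi|\le3B^2/T$ when $T>4B$.

First choose $z\in[x,y']$ within $B$ of $y$, and $z'\in[y,x']$ within $B$ of $y'$. From $d(x,x')\le d(x,z)+d(z,z')+d(z',x')$ we get
\[ \Xi\le d(z,z')+T-d(z,y')-d(y,z'). \]
Next choose $z,z'\in[x,x']$ within $B$ of $y$ and $y'$ respectively. They occur in this order, because $d(x,y')\ge d(x,y)+T-2B$. The inequalities $d(x,y')\le d(x,z)+d(z,y')$ and $d(y,x')\le d(y,z')+d(z',x')$ give
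\[ \Xi\ge d(z,z')+T-d(z,y')-d(y,z'). \]
Lemma~\ref{four} applies to both right-hand sides.
\end{proof}

\section{The renewal structure}\label{renewalsec}

In Sections~\ref{renewalsec} to \ref{excursions} we assume that $\Gamma$ is divergent.

\begin{proposition}\label{renewal}
There are strictly positive functions $U$ and $Q$ on the set of words, both invariant under inversion, and numbers $q_n\ge0$ such that
\begin{enumerate}
\item[(R1)] $U(w)\asymp(\#F)^{-n(w)}\e^{-\delta|w|}$,
\item[(R2)] $U(w)=\sum Q(w_1)\cdots Q(w_k)$, summed over all factorizations $w=w_1\cdots w_k$ into $k\ge1$ words,
\item[(R3)] $\sum_{\sigma(w)=\sigma}Q(w)=1$ for both signs $\sigma$,
\item[(R4)] $Q(w)\le q_{n(w)}U(w)$ and $\sum_nnq_n<\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Throughout the proof $m$ runs through $1,2,4,8,\dots$

{\sl Step 1: the distance is a sum of local terms.} Let $w=(a_1,\dots,a_n)$. Its {\sl cuts} are the positions $i\in\{1,\dots,n-1\}$ between $a_i$ and $a_{i+1}$. For a cut $i$ let $u$ and $v$ be the subwords of $w$ formed by the letters with index in $(i-m,i]$ and in $(i,i+m]$ respectively, and put
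\[ c_m(i)=|u|+|v|-|uv|\in[0,2B]. \]
To pass from $c_m(i)$ to $c_{2m}(i)$ we first lengthen $u$ and then $v$. A subword can be lengthened only if it has $m$ letters. So Lemma~\ref{memory} gives
\begin{equation}\label{dyadic}
|c_{2m}(i)-c_m(i)|\lesssim1/m.
\end{equation}

Cut $w$ at all positions in one residue class modulo $m$, add up $|\cdot|$ over the pieces, and average over the $m$ classes. Call the result $\Sigma_m$. Then $\Sigma_1=\sum_j|a_j|$, and $\Sigma_m\to|w|$ as $m\to\infty$. Passing from a class modulo $2m$ to the class modulo $m$ containing it adds $c_m(i)$ for each new cut $i$. Hence $\Sigma_m-\Sigma_{2m}=\frac1{2m}\sum_ic_m(i)$. Summing over $m$, and then summing by parts, we get
\begin{equation}\label{telescope}
\sum_j|a_j|-|w|=\sum_i\sum_m\frac{c_m(i)}{2m}=\sum_i\Bigl(c_1(i)+\sum_{m\ge2}\frac{c_m(i)-c_{m/2}(i)}{m}\Bigr).
\end{equation}

An {\sl $m$-window} of $w$ is a block $\omega$ of $2m$ consecutive letters; blocks at different positions count as different windows. If $i$ is its central cut, put $\Phi(\omega)=c_1(i)$ for $m=1$, and $\Phi(\omega)=(c_m(i)-c_{m/2}(i))/m$ for $m\ge2$. This number depends only on the word $\omega$ and is invariant under inversion. By (\ref{dyadic}) there is $\beta>0$ with $\delta|\Phi(\omega)|<\beta/m^2$ for all $m$-windows. At most $2m$ cuts of $w$ are not the center of an $m$-window, and each of them contributes $O(1/m^2)$ at scale $m$ to (\ref{telescope}). Therefore
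\begin{equation}\label{local}
|w|=\sum_j|a_j|-\sum_\omega\Phi(\omega)+O(1),
\end{equation}
where $\omega$ runs over all windows of $w$.

{\sl Step 2: expansion.} The number $N_m(n)$ of $m$-windows differs from $n$ by at most $2m$. So
\begin{equation}\label{count}
\sum_mN_m(n)/m^2=\tfrac43n+O(1).
\end{equation}
For an $m$-window put $t(\omega)=\exp(\delta\Phi(\omega)+\beta/m^2)-1$. Then $0<t(\omega)<t_m:=\e^{2\beta/m^2}-1$. With $\alpha(a)=(\#F)^{-1}\e^{-\delta|a|-4\beta/3}$ we define
\[ U(w)=\prod_j\alpha(a_j)\prod_\omega(1+t(\omega)),\qquad Q(w)=\prod_j\alpha(a_j)\sum_{\Omega}\prod_{\omega\in\Omega}t(\omega). \]
Here $\Omega$ runs over the sets of windows which {\sl cover} $w$, in the sense that every cut of $w$ lies in the interior of a member of $\Omega$. For a single letter this sum is $1$.

Both functions are positive and invariant under inversion. Property (R1) follows from (\ref{local}) and (\ref{count}). To prove (R2), expand $\prod_\omega(1+t(\omega))$ as a sum over all sets of windows, and split $w$ at the cuts which are left uncovered.

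{\sl Step 3: proof of \textup{(R4)}.} Select the windows independently, each with probability $t(\omega)/(1+t(\omega))$. The probability that the selected windows cover $w$ is $Q(w)/U(w)$. It can only increase if each $t(\omega)$ is replaced by $t_m$. Let $q_n$ be the probability obtained in this way.

By (\ref{count}) the numbers $u_n=\e^{-8\beta n/3}\prod_m(1+t_m)^{N_m(n)}$ satisfy $u_n\asymp1$. The expansion of Step~2, applied to them, gives for $0<x<1$
\[ 1-\sum_{n\ge1}q_nu_nx^n=\Bigl(1+\sum_{n\ge1}u_nx^n\Bigr)^{-1}\asymp1-x. \]
Letting $x\to1$ we get first $\sum q_nu_n=1$, and then $\sum nq_nu_n<\infty$.

{\sl Step 4: normalization.} For $\eps\ge0$ let $M(\eps)$ be the $2\times2$ matrix whose entry $M_{\sigma\tau}(\eps)$ is the sum of $Q(w)\e^{-\eps\lambda(w)}$ over the words of type $(\sigma,\tau)$. It is symmetric, and its entries are positive by Lemma~\ref{extend}~(b). Let $J$ be the matrix which interchanges the two signs. By (R2), the sum of $U(w)\e^{-\eps\lambda(w)}$ over all words is the sum of the entries of
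\[ \sum_{k\ge0}(M(\eps)J)^kM(\eps). \]
By (R1) and Proposition~\ref{coding} we have
\begin{equation}\label{push}
\sum_{\bar w=\gamma}U(w)\asymp\e^{-\delta|\gamma|}\qquad\text{for admissible }\gamma.
\end{equation}
So the sum is finite for $\eps>0$. It is infinite for $\eps=0$, by Lemma~\ref{extend}~(a) and the divergence of $\Gamma$.

The spectral radius of $MJ$ is $M_{+-}+\sqrt{M_{++}M_{--}}$, and we have just seen that it is less than $1$ for $\eps>0$. By monotone convergence $M=M(0)$ has finite entries and the spectral radius of $MJ$ is at most $1$. By divergence it equals $1$.

Finally we multiply $U(w)$ and $Q(w)$ by $c^{\sigma(w)+\tau(w)}$, where $c>0$ is chosen so that afterwards $M_{++}=M_{--}$. This factor is bounded above and below, multiplicative under concatenation and invariant under inversion. So (R1), (R2) and (R4) persist, and now both rows of $M$ sum to $1$.
\end{proof}

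By (R1) and (\ref{aligned}) we have
\begin{equation}\label{quasimult}
U(uv)\asymp U(u)U(v).
\end{equation}
Property (R3) defines a random sequence of words $w_1,w_2,\dots$ as follows. Given a sign $\sigma$, choose $w_1$ with law $Q$ among the words with $\sigma(w_1)=\sigma$. Then choose each $w_{j+1}$ with law $Q$ among the words with $\sigma(w_{j+1})=-\tau(w_j)$. By (R2), the sum $Z_n(\sigma)$ of $U(w)$ over the words with $n(w)=n$ and $\sigma(w)=\sigma$ is the probability that some $w_1\cdots w_k$ has exactly $n$ letters. We claim that
\begin{equation}\label{density}
Z_n(\sigma)\le1,\qquad\sum_{k=1}^nZ_k(\sigma)\gtrsim n.
\end{equation}
The first bound is clear. With (R4) it shows that $n(w_j)$ has mean at most $\bar n=\sum nq_n$. So with probability at least $1/2$ the first $\lfloor n/2\bar n\rfloor$ words have at most $n$ letters altogether. Since $Z_1(\sigma)>0$, the second bound follows.

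\section{From the renewal structure to a symmetric random walk}\label{reverse}

Let $\rho$ be an orthogonal representation of $\Gamma$ on a real Hilbert space $\HH$. For a finite symmetric measure $\eta$ on $\Gamma$ put $\Delta_\eta=\sum_\gamma\eta(\gamma)(1-\rho(\gamma))$. Given $\xi\in\HH$ we write
\[ b(\gamma)=\|\rho(\gamma)\xi-\xi\|,\qquad\DD_\eta=\sum_\gamma\eta(\gamma)\,b(\gamma)^2=2\langle\Delta_\eta\xi,\xi\rangle. \]
The function $b$ is symmetric and subadditive. We define
\[ p(\gamma)=\frac12\sum_{\bar w=\gamma}Q(w),\qquad\kappa(\eps)=\frac12\sum_wQ(w)\bigl(1-\e^{-\eps\lambda(w)}\bigr), \]
\[ K_\eps=1+\frac12\sum_wU(w)\,\e^{-\eps\lambda(w)}\rho(\bar w),\qquad V_n=\sum_{n(w)=n}U(w)\,b(\bar w)^2. \]
Thus $p$ is a symmetric probability measure which charges every admissible element, and $K_\eps$ is a twisted Poincar\'e series.

\begin{proposition}\label{resolvent}
\begin{enumerate}
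\item[(a)] $K_\eps\asymp(\kappa(\eps)+\Delta_p)^{-1}$ for $0<\eps\le1$.
\item[(b)] $V_n\lesssim n\,\DD_p$ for all $n\ge1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\varphi$ be one of the following functions on words: $\varphi=\e^{-\eps\lambda}$ with $0<\eps\le1$, or a constant $t\in[1/2,1]$. Define an operator on $\HH\oplus\HH$ by
\[ (\mathsf Q_\varphi\zeta)_\sigma=\sum_{\sigma(w)=\sigma}\varphi(w)Q(w)\,\rho(\bar w)\,\zeta_{\tau(w)},\qquad\zeta=(\zeta_+,\zeta_-). \]
It is self-adjoint because $\varphi Q$ is invariant under inversion. By (R3) and the Cauchy-Schwarz inequality, $\|\mathsf Q_\varphi\|\le\sup\varphi$.

Split $\HH\oplus\HH$ into the even vectors $(\xi,\xi)/\sqrt2$ and the odd vectors $(\xi,-\xi)/\sqrt2$, and identify both subspaces with $\HH$. The flip $J$ acts on them by $1$ and $-1$. In this splitting we can write
\[ J-\mathsf Q_\varphi=\begin{pmatrix}\mathsf E_\varphi&\mathsf B_\varphi\\ \mathsf B_\varphi^*&-\mathsf R_\varphi\end{pmatrix},\qquad
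1-\mathsf Q_\varphi=\begin{pmatrix}\mathsf E_\varphi&\mathsf B_\varphi\\ \mathsf B_\varphi^*&2-\mathsf R_\varphi\end{pmatrix}, \]
where
\[ \mathsf E_\varphi=1-\frac12\sum_w\varphi(w)Q(w)\rho(\bar w),\qquad
\mathsf R_\varphi=1+\frac12\sum_w\varphi(w)Q(w)\sigma(w)\tau(w)\rho(\bar w). \]
Since $0\le1-\mathsf Q_\varphi\le2$, the Cauchy-Schwarz inequality for this form gives
\begin{equation}\label{offdiag}
\mathsf B_\varphi\mathsf B_\varphi^*\le2\,\mathsf E_\varphi.
\end{equation}

Next we show that $\mathsf R_\varphi\gtrsim1$. As $\sum_wQ(w)=2$, we have
\[ \langle\mathsf R_\varphi\xi,\xi\rangle\ge\frac14\sum_w\varphi(w)Q(w)\,\|\xi+\sigma(w)\tau(w)\rho(\bar w)\xi\|^2. \]
Keep only three fixed words which represent $h_{+-}$, $h_{++}$ and $f^{2k_0}$. Their weights $\varphi Q$ are bounded below independently of $\varphi$. The claim follows from the identity
\[ 2\xi=\bigl(\xi-\rho(h_{+-})\xi\bigr)+\bigl(\xi+\rho(h_{++})\xi\bigr)-\rho(h_{++})\bigl(\xi-\rho(f^{2k_0})\xi\bigr). \]

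Now exclude $\varphi=1$, so that $\|\mathsf Q_\varphi\|<1$. Then $(J-\mathsf Q_\varphi)^{-1}=\sum_{k\ge0}J(\mathsf Q_\varphi J)^k$. We compute the even-even block from this series and from the Schur complement formula, and obtain
\begin{equation}\label{schur}
1+\frac12\sum_{k\ge1}\ \sum_{w_1,\dots,w_k}\Bigl(\prod_{j=1}^k\varphi(w_j)Q(w_j)\Bigr)\rho(\bar w_1\cdots\bar w_k)
=\bigl(\mathsf E_\varphi+\mathsf B_\varphi\mathsf R_\varphi^{-1}\mathsf B_\varphi^*\bigr)^{-1}.
\end{equation}
The inner sum is over all sequences for which $w_1\cdots w_k$ is a word.

(a) Take $\varphi=\e^{-\eps\lambda}$. By (R2) the left side of (\ref{schur}) is $K_\eps$. By (\ref{offdiag}) and $\mathsf R_\varphi\gtrsim1$ the right side is comparable to $\mathsf E_\varphi^{-1}$. Moreover $\mathsf E_\varphi=\kappa(\eps)+\Delta_{p'}$ for a symmetric measure $p'\le p$ of mass $1-\kappa(\eps)$. Since $\Delta_{p'}\le\Delta_p\le\Delta_{p'}+2\kappa(\eps)$, we get $\mathsf E_\varphi\asymp\kappa(\eps)+\Delta_p$.

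(b) Take $\varphi=t<1$. Then $\mathsf E_t=1-t+t\Delta_p$ and $\mathsf B_t=t\mathsf B_1$. By (\ref{offdiag}) with $\varphi=1$ we have $\mathsf B_1\mathsf B_1^*\le2\Delta_p$. So the right side of (\ref{schur}) is at least
\[ (1-t+C\Delta_p)^{-1}\ge\frac1{1-t}-\frac{C\Delta_p}{(1-t)^2}. \]
The left side is $\sum_{k\ge0}t^k\,\mathbb E[\rho(\bar w_1\cdots\bar w_k)]$, for the random sequence of Section~\ref{renewalsec} with a uniformly chosen initial sign. Hence
\[ \sum_{k\ge1}t^k\,\mathbb E\bigl[b(\bar w_1\cdots\bar w_k)^2\bigr]\lesssim\frac{\DD_p}{(1-t)^2}. \]
A word with at most $2n$ letters has at most $2n$ factors in (R2). Taking $t=1-1/(2n)$ we therefore get $\sum_{k\le2n}V_k\lesssim n^2\DD_p$.

It remains to remove the average. For a word $uv$ we have $b(\bar u)^2\le2b(\bar u\bar v)^2+2b(\bar v)^2$. Multiply by $U(u)U(v)$ and sum over all such pairs with $n(u)=n$ and $n(v)\le n$. By (\ref{quasimult}) and (\ref{density}),
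\[ nV_n\lesssim\sum_{k=1}^n(V_{n+k}+V_k)\lesssim n^2\DD_p.\qedhere \]
\end{proof}

We know only a first moment bound for the number of letters in a step of $p$, which is too weak for the usual comparison of Dirichlet forms along paths. But by (b) the long steps can be absorbed.

\begin{corollary}\label{letters}
$\DD_p\lesssim\sum_a\e^{-\delta|a|}\,b(a)^2$, where $a$ runs over the letters.
\end{corollary}
\begin{proof}
The right side is comparable to $V_1$. From $b(\bar w)^2\le n\sum_jb(a_j)^2$, (\ref{quasimult}) and (\ref{density}) we get $V_n\le C(n)V_1$. By (R4) and Proposition~\ref{resolvent}~(b), for every $n_0$,
\[ 2\DD_p\le\sum_nq_nV_n\le V_1\sum_{n\le n_0}q_nC(n)+C\,\DD_p\sum_{n>n_0}nq_n. \]
Choose $n_0$ so that $C\sum_{n>n_0}nq_n\le1$, and note that $\DD_p\le4\|\xi\|^2$ is finite.
\end{proof}

\section{The random walk by excursions}\label{excursions}

Let $D$ be a closed ball containing the closed ball of radius $B$ about $o$. Choose $r$ such that $D$ lies within $r$ of $o$. For $L>0$ put
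\[ \mathcal N_L=\{\gamma\in\Gamma\colon d_W(o,\gamma o)\le L\ \text{ for all }W\in\YY\}. \]

\begin{lemma}\label{bounded}
For large $L$, the set $\mathcal N_L$ contains all letters and all excursions.
\end{lemma}
\begin{proof}
Every segment of length $|f|$ in a line $W\in\YY$ contains the base point of a marker with line $W$. So if $d_W(o,\gamma o)>6\theta+|f|$, then one of these markers separates $\mm_0$ from $\gamma\mm_0$, and $\gamma$ is not a letter.

Let $x\in D$ and $y\in\gamma D$, and suppose that $d_W(o,\gamma o)>2B+2r+|f|$. Then $[\pi_Wx,\pi_Wy]$ contains a point of $\Gamma o$ at distance more than $B$ from its ends, and hence from $x$ and $y$. By Lemma~\ref{contract}~(a) an interior point of $[x,y]$ is within $B$ of it, and so lies in $\Gamma D$. Thus $\gamma$ is not an excursion.
\end{proof}

\begin{lemma}\label{avoid}
For each $L$ there is $C(L)$ such that
\[ \sum_{\gamma\in\mathcal N_L}\e^{-\delta|\gamma|}\le C(L),\qquad\sum_{\gamma\in\mathcal N_L}\e^{-\delta|\gamma|}\,b(\gamma)^2\le C(L)\,\DD_p. \]
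\end{lemma}
\begin{proof}
Constants in this proof may depend on $L$. If $\gamma\in\mathcal N_L$, then $\gamma'\in\mathcal N_{L+2|g|}$ and $b(\gamma)\le b(\gamma')+2b(g)$. Also $b(g)^2\lesssim\DD_p$, because $p(g)>0$. So it suffices to prove both bounds, for every $L$, with the sums restricted to admissible elements.

Fix a word $w_0$ representing a power $f^j$ with $|f^j|>L+6B$. If a word $w$ contains $w_0$ as a subword, then $[o,\bar wo]$ passes within $B$ of two points at distance $|f^j|$ on a line of $\YY$. By Lemma~\ref{contract}~(c), $\bar w\notin\mathcal N_L$. So for $\bar w\in\mathcal N_L$ no factor in (R2) equals $w_0$.

Deleting $w_0$ strictly decreases one entry of the positive stochastic matrix $MJ$ and leaves it positive. The resulting matrix has spectral radius $\vartheta<1$. Hence, summing over sequences in which no $w_i$ equals $w_0$,
\[ \sum_{w_1,\dots,w_k}\prod_iQ(w_i)\lesssim\vartheta^k,\qquad
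\sum_{w_1,\dots,w_k}b(\bar w_1\cdots\bar w_k)^2\prod_iQ(w_i)\lesssim k^2\vartheta^k\,\DD_p. \]
For the second bound we used $b(\bar w_1\cdots\bar w_k)^2\le k\sum_ib(\bar w_i)^2$ and applied the first bound to the factors before and after $w_i$. Now sum over $k$ and use (\ref{push}).
\end{proof}

By the last two lemmas, the probability measure $\nu$ of Theorem~A is well defined.

\begin{proposition}\label{forms}
The set $\EE_D$ generates $\Gamma$, and $\Delta_\nu\asymp\Delta_p$.
\end{proposition}
\begin{proof}
Lemmas~\ref{bounded} and~\ref{avoid} give $\DD_\nu\lesssim\DD_p$. For the converse we cut each letter $a$ into excursions.

Let $c\colon[0,|a|]\to X$ be the geodesic from $o$ to $ao$. Put $x_0=e$ and $t_0=0$. Given $x_i$, let $t_i'$ be the last time at which $c$ lies in $x_iD$. If $t_i'<|a|$, consider the elements $x\in\Gamma$ with $c(t)\in xD$ for some $t>t_i'$. They form a finite set containing $a$. Let $x_{i+1}$ be one for which the infimum $t_{i+1}$ of these times is least. Then $c$ avoids $\Gamma D$ on $(t_i',t_{i+1})$, so $x_i^{-1}x_{i+1}\in\EE_D$; moreover $t'_{i+1}>t'_i$. When $t_i'=|a|$ we stop, after appending $x_{i+1}=a$ and $t_{i+1}=|a|$ if $x_i\ne a$.

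We obtain distinct elements $e=x_0,\dots,x_k=a$ and times $t_0\le\dots\le t_k$ with
\[ d(x_io,c(t_i))\le r,\qquad\gamma_i:=x_i^{-1}x_{i+1}\in\EE_D. \]
In particular $\EE_D$ generates $\Gamma$. We fix one such chain for each letter. Then
\[ b(a)^2\le\sum_{0\le i<k}\ \sum_{0\le j\le k}b(\gamma_i)^2. \]
To a triple $(a,i,j)$ we assign the factorization
\[ a=\begin{cases}x_j\cdot(x_j^{-1}x_i)\cdot\gamma_i\cdot(x_{i+1}^{-1}a)&\text{if }j\le i,\\
x_i\cdot\gamma_i\cdot(x_{i+1}^{-1}x_j)\cdot(x_j^{-1}a)&\text{if }j>i.\end{cases} \]
In each of the two cases the four factors determine the triple, and their lengths $|\cdot|$ add up to at most $|a|+6r$. By Lemmas~\ref{bounded} and~\ref{contract}~(c) they all lie in one set $\mathcal N_L$. Lemma~\ref{avoid} now gives
\[ \sum_a\e^{-\delta|a|}\,b(a)^2\le2\e^{6\delta r}C(L)^3\sum_{\gamma\in\EE_D}\e^{-\delta|\gamma|}\,b(\gamma)^2, \]
and Corollary~\ref{letters} yields $\DD_p\lesssim\DD_\nu$.
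\end{proof}

\section{Conclusion and an example in higher rank}\label{conclusion}

\begin{proof}[Proof of Theorem~A]
The statements about $\EE_D$ were proved in Section~\ref{excursions}. Let $\rho$ be the representation on $\ell^2(\Gamma/H)$ and $\xi$ the indicator function of the coset $H$. Then $\langle\rho(\gamma)\xi,\xi\rangle$ is $1$ for $\gamma\in H$ and $0$ otherwise. Let $0<\eps\le1$ and put $G=(\kappa(\eps)+\Delta_p)^{-1}$.

By Proposition~\ref{resolvent}~(a), (\ref{aligned}) and (\ref{push}),
\[ \langle G\xi,\xi\rangle\lesssim\langle K_\eps\xi,\xi\rangle\lesssim P_H(\delta+\eps). \]
For the reverse inequality put $\xi'=\xi+\rho(g^{-1})\xi$. The coefficient $\langle\rho(\gamma)\xi',\xi'\rangle$ is non-negative for all $\gamma$. It is at least $1$ for the admissible element $\gamma=g^{-i}hg^j$ attached to any $h\in H$. So (\ref{aligned}) and (\ref{push}) give
\[ P_H(\delta+\eps)\lesssim\langle K_{\eps/C_1}\xi',\xi'\rangle\lesssim\langle G\xi',\xi'\rangle. \]
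In the second step we used $\kappa(\eps/C_1)\ge\kappa(\eps)/C_1$, which holds by concavity.

Write $\xi'=2\xi+\zeta$ with $\zeta=\rho(g^{-1})\xi-\xi$. Since $p(g)>0$,
\[ \langle G\zeta,\zeta\rangle=\langle(\rho(g)-1)G\zeta,\xi\rangle\lesssim\langle\Delta_pG\zeta,G\zeta\rangle^{1/2}\le\langle G\zeta,\zeta\rangle^{1/2}. \]
Hence $\langle G\zeta,\zeta\rangle\lesssim1$, whereas $\langle G\xi,\xi\rangle\ge1/3$. It follows that $\langle G\xi',\xi'\rangle\lesssim\langle G\xi,\xi\rangle$. With Proposition~\ref{forms} we conclude that
\[ P_H(\delta+\eps)\asymp\langle(\kappa(\eps)+\Delta_\nu)^{-1}\xi,\xi\rangle. \]
For $H=\Gamma$ this says $\kappa(\eps)\asymp1/P_\Gamma(\delta+\eps)$. The number $z=1-1/P_\Gamma(\delta+\eps)$ is bounded away from zero, so
\[ \kappa(\eps)+\Delta_\nu\asymp1-z+z\Delta_\nu=1-z\sum_\gamma\nu(\gamma)\rho(\gamma). \]
Expanding the inverse proves the theorem for $s>\delta$. The case $s=\delta$ follows by monotone convergence.
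\end{proof}

\begin{proof}[Proof of Theorem~B]
A cocompact group with a contracting element has purely exponential orbit growth \cite{Yang}. So $\Gamma$ is divergent and $P_\Gamma(\delta+\eps)\asymp1/\eps$. Choose $D$ with $\Gamma D=X$. Then $\EE_D=\{\gamma\colon\gamma D\cap D\ne\emptyset\}$ is a finite generating set, and subadditivity of $b$ gives $\Delta_\nu\asymp\Delta_{\nu_S}$. Thus for $0<\eps\le1$
\begin{equation}\label{laplace}
P_H(\delta+\eps)\asymp\langle(\eps+\Delta_{\nu_S})^{-1}\xi,\xi\rangle\asymp\sum_{n\ge0}\e^{-\eps n}\nu_S^{*n}(H).
\end{equation}
Letting $\eps\to0$ shows that (i) and (iv) are equivalent.

Suppose that they fail. For each $c>0$, the shadow seen from $o$ of the ball of radius $c$ about $ho$ has $\mu_o$-measure at most $\e^{2\delta c}\e^{-\delta|h|}$. By the Borel-Cantelli lemma $\mu_o(\rad)=0$. A rank one geodesic whose class is recurrent in $H\backslash[\SX]$ ends in $\rad$; this is \cite[Lemma~6.2]{Link}, whose proof applies to any discrete group. So the conservative part is null and the flow is dissipative. It is not ergodic, because $\mu_o$ has no atoms \cite[Section~10]{Link} and so $\overline m_H$ is not carried by a single orbit.

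Suppose that (i) and (iv) hold. As $\Gamma$ is non-amenable and cocompact, its simple random walk has positive speed in $X$. By \cite{KM} it converges almost surely to a point of $\partial X$. The support of the limit distribution is a closed $\Gamma$-invariant subset of the limit set $L_\Gamma$, so it equals $L_\Gamma$ by minimality \cite{Hamenstadt}. By (iv) the walk visits $H$ infinitely often. Hence $L_H=L_\Gamma$. Then $H$ is a rank one group by \cite[Lemma~4.4]{Link}, and $\mu$ is an $H$-invariant conformal density of dimension $\delta=\delta_H$ supported on $L_H$. For such a group and density, divergence of the Poincar\'e series implies (ii) and (iii) by \cite[Theorem~10.1]{Link}. If $X$ is geodesically complete, it also implies ergodicity, by \cite[Proposition~1 and Theorem~10.2]{Link}.

It remains to prove the counting estimate. Each of the outer terms in (\ref{laplace}) is the Laplace transform $\mathcal L(\eps)$ of a measure on $[0,\infty)$. Let $\mathcal A(R)$ be the mass of $[0,R]$ for that measure. The middle term shows that $\mathcal L(\eps/2)\le C\mathcal L(\eps)$. Clearly $\mathcal A(R)\le\e\,\mathcal L(1/R)$. For $R\ge R_0$ we have
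\[ \mathcal L(R_0/R)\le\mathcal A(R)+\e^{-R_0/2}\mathcal L(R_0/2R)\le\mathcal A(R)+\tfrac12\mathcal L(R_0/R), \]
provided that $R_0\ge1$ is large in terms of $C$. Hence $\mathcal A(R)\asymp\mathcal L(1/R)$ for both measures. For $1\le R\le R_0$ both masses are comparable to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
If a proper action has a contracting element and a divergent normal subgroup, then the whole group is divergent and has the same critical exponent \cite[Theorem~1.3]{Coulon1}. So if $N$ is divergent, Theorem~A applies and shows that the $\nu$-random walk on $\Gamma/N$ is recurrent.

Let $S\subseteq\Gamma$ be any finite symmetric set. Since $\EE_D$ generates $\Gamma$, we have $\Delta_{\nu_S}\lesssim\Delta_\nu$, and hence $(\eps+\Delta_{\nu_S})^{-1}\gtrsim(\eps+\Delta_\nu)^{-1}$ on $\ell^2(\Gamma/N)$. So the subgroup of $\Gamma/N$ generated by the image of $S$ is recurrent. By Varopoulos' theorem (\cite{Varopoulos}, \cite[Theorem~3.24]{Woess}) it is virtually $\ZZ^d$ with $d\le2$.

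Conversely these groups are recurrent. If $\Gamma$ is cocompact and $\Gamma/N$ is one of them, then $P_N(\delta)=\infty$ by Theorem~B. So $\delta_N=\delta$ and $N$ is divergent.
\end{proof}

For abelian covers of an arbitrary divergent quotient, Theorem~A and the Fourier transform give an integral test in terms of the excursions alone.

\begin{corollary}
Let $\Gamma$ and $D$ be as in Theorem~A, and let $\chi\colon\Gamma\to\ZZ^d$ be a surjective homomorphism. Then $P_{\ker\chi}(\delta)=\infty$ if and only if
\[ \int_{[-\pi,\pi]^d}\Bigl(\sum_{\gamma\in\EE_D}\e^{-\delta|\gamma|}\bigl(1-\cos\langle x,\chi(\gamma)\rangle\bigr)\Bigr)^{-1}\mathrm dx=\infty. \]
\end{corollary}

We end by showing that Tsuji's criterion fails without a rank one isometry. Let $F_3$ be the free group of rank three, and let $\Gamma=F_3\times F_3$ act on the product of the two Cayley trees. Then $\delta=\sqrt2\log5$. Put $N=[F_3,F_3]\times F_3$. For large even $n$, the commutator subgroup contains $\asymp5^nn^{-3/2}$ elements of length $n$ \cite{Sharp}. If $|m-n|\le\sqrt n$, then $\sqrt2\sqrt{n^2+m^2}\le n+m+1$. Therefore
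\[ P_N(\delta)\gtrsim\sum_{n\text{ even}}\sqrt n\cdot n^{-3/2}=\infty, \]
although $\Gamma/N=\ZZ^3$ is transient.

\begin{thebibliography}{99}

\bibitem{AOV} Y.~Aoun, S.~Ott and Y.~Velenik, Ornstein-Zernike behavior for Ising models with infinite-range interactions, arXiv:2112.13057.

\bibitem{Ball} K.~Ball, Markov chains, Riesz transforms and Lipschitz maps, \emph{Geom. Funct. Anal.} \textbf{2} (1992), 137--172.

\bibitem{Ballmann} W.~Ballmann, \emph{Lectures on spaces of nonpositive curvature}, Birkh\"auser, 1995.

\bibitem{Bass} H.~Bass, The Ihara-Selberg zeta function of a tree lattice, \emph{Internat. J. Math.} \textbf{3} (1992), 717--797.

\bibitem{Berbee} H.~Berbee, Chains with infinite connections: uniqueness and Markov representation, \emph{Probab. Theory Related Fields} \textbf{76} (1987), 243--253.

\bibitem{BBFS} M.~Bestvina, K.~Bromberg, K.~Fujiwara and A.~Sisto, Acylindrical actions on projection complexes, \emph{Enseign. Math.} \textbf{65} (2019), 1--32; numbering as in arXiv:1711.08722.

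\bibitem{BF} M.~Bestvina and K.~Fujiwara, A characterization of higher rank symmetric spaces via bounded cohomology, \emph{Geom. Funct. Anal.} \textbf{19} (2009), 11--40.

\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CM} C.~Connell and R.~Muchnik, Harmonicity of quasiconformal measures and Poisson boundaries of hyperbolic spaces, \emph{Geom. Funct. Anal.} \textbf{17} (2007), 707--769.

\bibitem{Coulon1} R.~Coulon, Patterson-Sullivan theory for groups with a strongly contracting element, \emph{Ergodic Theory Dynam. Systems} \textbf{44} (2024); arXiv:2206.07361.

\bibitem{Coulon2} R.~Coulon, Ergodicity of the geodesic flow for groups with a contracting element, arXiv:2303.01390.

\bibitem{Grigorchuk} R.~Grigorchuk, Symmetrical random walks on discrete groups, in \emph{Multicomponent random systems}, Dekker, 1980, 285--325.

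\bibitem{Guivarch} Y.~Guivarc'h, Propri\'et\'es ergodiques, en mesure infinie, de certains syst\`emes dynamiques fibr\'es, \emph{Ergodic Theory Dynam. Systems} \textbf{9} (1989), 433--453.

\bibitem{Hamenstadt} U.~Hamenst\"adt, Rank-one isometries of proper CAT(0)-spaces, \emph{Contemp. Math.} \textbf{501} (2009), 43--59.

\bibitem{Jaerisch} J.~Jaerisch, Recurrence and pressure for group extensions, \emph{Ergodic Theory Dynam. Systems} \textbf{36} (2016), 108--126.

\bibitem{Kaimanovich} V.~Kaimanovich, Ergodicity of harmonic invariant measures for the geodesic flow on hyperbolic spaces, \emph{J. Reine Angew. Math.} \textbf{455} (1994), 57--103.

\bibitem{Kanai} M.~Kanai, Rough isometries and the parabolicity of Riemannian manifolds, \emph{J. Math. Soc. Japan} \textbf{38} (1986), 227--238.

\bibitem{KM} A.~Karlsson and G.~Margulis, A multiplicative ergodic theorem and nonpositively curved spaces, \emph{Comm. Math. Phys.} \textbf{208} (1999), 107--123.

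\bibitem{Knieper} G.~Knieper, The uniqueness of the measure of maximal entropy for geodesic flows on rank 1 manifolds, \emph{Ann. of Math.} \textbf{148} (1998), 291--314.

\bibitem{Link} G.~Link, Hopf-Tsuji-Sullivan dichotomy for quotients of Hadamard spaces with a rank one isometry, \emph{Discrete Contin. Dyn. Syst.} \textbf{38} (2018); arXiv:1706.00402.

\bibitem{LP} G.~Link and J.-C.~Picaud, Ergodic geometry for non-elementary rank one manifolds, \emph{Discrete Contin. Dyn. Syst.} \textbf{36} (2016); arXiv:1508.05854.

\bibitem{LM} T.~Lyons and H.~McKean, Winding of the plane Brownian motion, \emph{Adv. Math.} \textbf{51} (1984), 212--225.

\bibitem{Rees1} M.~Rees, Checking ergodicity of some geodesic flows with infinite Gibbs measure, \emph{Ergodic Theory Dynam. Systems} \textbf{1} (1981), 107--133.

\bibitem{Rees2} M.~Rees, Divergence type of some subgroups of finitely generated Fuchsian groups, \emph{Ergodic Theory Dynam. Systems} \textbf{1} (1981), 209--221.

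\bibitem{Ricks} R.~Ricks, Flat strips, Bowen-Margulis measures, and mixing of the geodesic flow for rank one CAT(0) spaces, \emph{Ergodic Theory Dynam. Systems} \textbf{37} (2017), 939--970.

\bibitem{Roblin} T.~Roblin, Ergodicit\'e et \'equidistribution en courbure n\'egative, \emph{M\'em. Soc. Math. Fr.} \textbf{95} (2003).

\bibitem{ST} B.~Schapira and S.~Tapie, Regularity of entropy, geodesic currents and entropy at infinity, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{54} (2021), 1--68.

\bibitem{Sharp} R.~Sharp, Local limit theorems for free groups, \emph{Math. Ann.} \textbf{321} (2001), 889--904.

\bibitem{Sturm} K.-T.~Sturm, Probability measures on metric spaces of nonpositive curvature, \emph{Contemp. Math.} \textbf{338} (2003), 357--390.

\bibitem{Sullivan} D.~Sullivan, On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions, \emph{Ann. of Math. Stud.} \textbf{97} (1981), 465--496.

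\bibitem{Tsuji} M.~Tsuji, \emph{Potential theory in modern function theory}, Maruzen, 1959.

\bibitem{Varopoulos} N.~Varopoulos, Th\'eorie du potentiel sur des groupes et des vari\'et\'es, \emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{302} (1986), 203--205.

\bibitem{Woess} W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge University Press, 2000.

\bibitem{Yang} W.~Yang, Statistically convex-cocompact actions of groups with contracting elements, \emph{Int. Math. Res. Not.} (2019), no.~23, 7259--7323.

\end{thebibliography}

\end{document}
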